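# Macaulay Duality for Toric Residues

Claude

*Autonomous unpublished manuscript*

## Introduction

Macaulay's theorem says that $n+1$ forms without common zeros on $\mathbf P^n$ generate an Artinian Gorenstein ideal, with duality given by the residue. Cattani, Cox and Dickenstein [CCD] proved a toric counterpart in the critical degree, for ample classes on a simplicial toric variety. This paper treats all degrees. We identify the Gorenstein algebra attached to a toric residue, show that it measures the free part of the coordinate ring over the subring generated by the equations, and give a necessary and sufficient condition for Macaulay duality on a coset of degrees. We also extend the Residue Isomorphism Theorem of [CCD] to $\mathbf Q$-ample classes on any complete toric variety.

We first fix notation. Let $X$ be a complete toric variety of dimension $n\ge2$ over $\mathbf C$, with fan $\Sigma$. Its homogeneous coordinate ring $S=\mathbf C[x_1,\dots,x_{n+r}]$ is graded by the class group $\mathrm{Cl}(X)$, and $B(\Sigma)$ denotes the irrelevant ideal [C1]. Throughout, the polynomials $F_i\in S_{\alpha_i}$, $0\le i\le n$, satisfy

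$$F_0,\dots,F_n\in B(\Sigma),\quad\text{and they have no common zero on }X. \tag{$*$}$$

This is the hypothesis on the $F_i$ in [CCD, Conjecture 3.12]. Its first half is automatic when the $\alpha_i$ are $\mathbf Q$-ample [CCD, (2.1)]. Put

$$\alpha_J=\sum_{i\in J}\alpha_i,\qquad \alpha=\sum_{i=0}^n\alpha_i,\qquad \beta=\sum_i\deg x_i,\qquad \rho=\alpha-\beta .$$

We extend the toric residue $\mathrm{Res}_F:S_\rho\to\mathbf C$ by zero to the other degrees. With $R=S/\langle F_0,\dots,F_n\rangle$, it defines the *residue pairing*

$$R_\delta\times R_{\rho-\delta}\longrightarrow\mathbf C,\qquad (G,H)\longmapsto \mathrm{Res}_F(GH).$$

When $r>1$ the ring $R$ is not Artinian, and these pairings cannot all be perfect. The appropriate ideal is the *limit closure*

$$N(F)=\{G\in S:\ G\,(F_0\cdots F_n)^k\in\langle F_0^{k+1},\dots,F_n^{k+1}\rangle\text{ for some }k\ge0\}.$$

**Theorem 0.1.** *A polynomial $G$ satisfies $\mathrm{Res}_F(GH)=0$ for all $H\in S$ if and only if $G\in N(F)$. The algebra $A=S/N(F)$ is finite dimensional, and the residue pairing $A_\delta\times A_{\rho-\delta}\to\mathbf C$ is perfect for every $\delta\in\mathrm{Cl}(X)$. Thus $A$ is Gorenstein with socle $A_\rho$ whenever $\mathrm{Res}_F\ne0$.*

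The residue is nonzero if $\Sigma$ has an $n$-dimensional simplicial cone [CCD, Theorem 0.2 and Remark 2.12 (ii)], and also in the situation of Theorem 0.4 below.

In §2 we describe the Hilbert function of $A$. Let $T=\mathbf C[y_0,\dots,y_n]$, with $\deg y_i=\alpha_i$, act on $S$ by $y_i\mapsto F_i$. On projective space $S$ is a free $T$-module. For $r>1$ it is not even finitely generated, but its free part is.

**Theorem 0.2.** *There is an isomorphism of graded $T$-modules*
$$S\simeq (A\otimes_{\mathbf C}T)\oplus S',$$
*where $S'$ has no nonzero graded free summand. The rank of the residue pairing in degree $\delta$ equals the multiplicity of $T(-\delta)$ as a summand of $S$.*

This leads in §3 to the following criterion.

**Theorem 0.3.** *Let $\Lambda\subset\mathrm{Cl}(X)$ be the subgroup generated by $\alpha_0,\dots,\alpha_n$, and let $\Gamma$ be a coset of $\Lambda$. The following are equivalent:*

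(i) *The pairing $R_\delta\times R_{\rho-\delta}\to\mathbf C$ is perfect for every $\delta\in\Gamma$.*

(ii) *$S_\Gamma=\bigoplus_{\delta\in\Gamma}S_\delta$ is a graded free $T$-module of finite rank.*

(iii) *$H^j(X,\mathcal O_X(\delta))=0$ for all $\delta\in\Gamma$ and $0<j<n$.*

In particular, (i) depends only on the fan and the degrees. Duality in a single degree behaves differently. In §5 we give an example on $\mathbf P^1\times\mathbf P^1$ where it holds exactly when Strassen's invariant of the coefficient tensor is nonzero.

In [CCD, §3] it is suggested that the Residue Isomorphism Theorem should hold for $\mathbf Q$-ample classes, and Remark 3.16 (ii) there asks whether $X$ needs to be simplicial. In §4 we prove the following.

**Theorem 0.4.** *Let $X$ be any complete toric variety, and let the $\alpha_i$ be $\mathbf Q$-ample. Then:*

(i) *$\mathrm{Res}_F:R_\rho\to\mathbf C$ is an isomorphism.*

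(ii) *$R_{\rho+\tau}=0$ whenever $\tau$ is the degree of a nonconstant squarefree monomial. In particular, $x_i\cdot S_\rho\subset\langle F_0,\dots,F_n\rangle$ for every variable $x_i$.*

Cox [C2] treated the critical degree for equal ample classes, and Cox and Dickenstein [CD] treated big and nef Cartier classes. Duality in restricted ranges of degrees, or under hypotheses on $X$, appears in work of Green [G], Busé and Checa [BuC], Villaflor Loyola [V], and Bruzzo, Gondim, Holanda and Montoya [BGHM]. Our methods are those of local duality. The limit closure is a standard notion in commutative algebra [H], the trace in §2 is modeled on that of Scheja and Storch [SS], and counting free summands by means of top local cohomology is familiar from the theory of $F$-signature [HL].

These results fall short of a complete theory. They give a form of [CCD, Conjecture 3.12] that holds in every degree, with $N(F)$ in place of $\langle F_0,\dots,F_n\rangle$, but they do not decide that conjecture as stated. Nor do they compute the Hilbert function of $A$ outside the cosets covered by Theorem 0.3, even for general coefficients.

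## §1. The Annihilator of the Residue

Let $U\subset\mathbf C^{n+r}$ be the complement of the zero set of $B(\Sigma)$. The quotient map $p:U\to X$ is affine, and $p_*\mathcal O_U=\bigoplus_\delta\mathcal O_X(\delta)$ [C1]. Hence $\mathcal H^j=H^j(U,\mathcal O_U)$ is a graded $S$-module with

$$\mathcal H^j_\delta=H^j(X,\mathcal O_X(\delta)),\qquad \mathcal H^0=S.$$

The dualizing sheaf of $X$ is $\mathcal O_X(-\beta)$. Let $\mathrm{Tr}:\mathcal H^n_{-\beta}\to\mathbf C$ be the trace, extended by zero to the other degrees. Since $\mathrm{Hom}(\mathcal O_X(\delta),\mathcal O_X(-\beta))=S_{-\beta-\delta}$, Serre duality in top degree says that

$$S_{-\beta-\delta}\times\mathcal H^n_\delta\longrightarrow\mathbf C,\qquad (H,c)\longmapsto\mathrm{Tr}(Hc) \tag{1.1}$$

is perfect for every Weil class $\delta$ (see [CLS, §9.2]).

Condition $(*)$ says that $U$ is the union of the affine open sets $\mathrm{Spec}\,S_{F_i}$. No $F_i$ is zero, since otherwise $\mathcal H^n$ would vanish. For $k\in\mathbf N^{n+1}$ write $F^{k+1}=\prod F_i^{k_i+1}$. The Čech complex of this cover gives

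$$\mathcal H^n=\varinjlim_k\ S/\langle F_0^{k_0+1},\dots,F_n^{k_n+1}\rangle . \tag{1.2}$$

The transition maps are multiplications by monomials in the $F_i$, and we write $[G/F^{k+1}]$ for the class of $G$ in the $k$-th term. By the definition of the toric residue,

$$\mathrm{Res}_F(H)=\mathrm{Tr}\,[H/(F_0\cdots F_n)].$$

Since $X$ is complete, some homomorphism $\mathrm{Cl}(X)\to\mathbf Z$ is positive on the degrees of all the variables. It gives $S$ and $T$ positive $\mathbf Z$-gradings. The graded Nakayama lemma therefore applies to all graded $T$-submodules of $S$.

**Proof of Theorem 0.1.** By (1.2), $N(F)$ is the kernel of the homogeneous $S$-linear map

$$\epsilon:S\longrightarrow\mathcal H^n,\qquad \epsilon(G)=[G/(F_0\cdots F_n)].$$

Since $\mathrm{Res}_F(GH)=\mathrm{Tr}(H\epsilon(G))$, the first assertion follows from (1.1). The induced pairings on $A$ are therefore perfect.

If $A_\delta\neq0$, then both $\delta$ and $\rho-\delta$ are degrees of monomials. The positive grading shows that only finitely many $\delta$ have this property, so $A$ is finite dimensional. If $\mathrm{Res}_F\neq0$, then $A_0=\mathbf C$, and the perfect pairing shows that the socle is the one-dimensional space $A_\rho$. $\diamond$

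The classical linkage formulas hold for limit closures.

**Corollary 1.3.** *Suppose that $G_j=\sum_iA_{ij}F_i$, with $A_{ij}$ homogeneous of degree $\deg G_j-\alpha_i$, and that the $G_j$ also satisfy $(*)$. If $\Delta=\det(A_{ij})$, then*
$$N(G):\Delta=N(F),\qquad N(G):N(F)=N(G)+\langle\Delta\rangle .$$

**Proof.** The Global Transformation Law [CCD, Theorem 0.1] states that $\mathrm{Res}_F(H)=\mathrm{Res}_G(H\Delta)$. With Theorem 0.1, this gives the first equality. The second follows because every ideal of an Artinian Gorenstein ring equals its double annihilator. $\diamond$

We next compare $N(F)$ with $\langle F\rangle=\langle F_0,\dots,F_n\rangle$.

**Proposition 1.4.** *Suppose that $\mathcal H^j_{\delta-\alpha_J}=0$ whenever $1\le j\le n-1$ and $|J|=j+1$. Then $N(F)_\delta=\langle F\rangle_\delta$.*

**Proof.** The Koszul complex

$$0\to K^0\to K^1\to\cdots\to K^{n+1}\to0,\qquad K^q=\bigoplus_{|I|=q}\mathcal O_U(\alpha_I),$$

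is exact on $U$. Here the twists denote shifts of the grading. Let $Z^q=\ker(K^q\to K^{q+1})$, so that $Z^1=\mathcal O_U$ and $Z^{n+1}=K^{n+1}$. The sequences $0\to Z^q\to K^q\to Z^{q+1}\to0$ have connecting maps

$$\partial_q:H^{n-q}(U,Z^{q+1})\longrightarrow H^{n-q+1}(U,Z^q),\qquad 1\le q\le n.$$

Dividing the $I$-th component by $\prod_{i\in I}F_i$ maps the Koszul complex to the Čech resolution of $\mathcal O_U$, and this map is the identity on $K^0$. By naturality of connecting maps, $\partial_1\cdots\partial_n=\pm\epsilon$.

The kernel of $\partial_q$ is the image of $H^{n-q}(U,K^q)$. Take the components of degree $\delta-\alpha$. For $q=n$ the kernel is $\langle F\rangle_\delta$. For $q<n$ it is an image of $\bigoplus_{|J|=n+1-q}\mathcal H^{n-q}_{\delta-\alpha_J}$, which vanishes by hypothesis. Hence $(\ker\epsilon)_\delta=\langle F\rangle_\delta$. $\diamond$

## §2. The Free Part of the Coordinate Ring

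The residues with respect to all powers of the $F_i$ can be collected into one map:

$$\mathcal R:S\longrightarrow T,\qquad \mathcal R(H)=\sum_{k\in\mathbf N^{n+1}}\mathrm{Tr}\,[H/F^{k+1}]\;y^k .$$

For homogeneous $H$, the $k$-th term vanishes unless $\deg H=\rho+\sum k_i\alpha_i$. Thus the sum is finite, and $\mathcal R$ lowers degrees by $\rho$. Since $[F_iH/F^{k+1}]=0$ when $k_i=0$, we have $\mathcal R(F_iH)=y_i\mathcal R(H)$. So $\mathcal R$ is $T$-linear, and its constant term is $\mathrm{Res}_F$.

**Lemma 2.1.** *Every $T$-linear map $\varphi:S\to T$ which lowers degrees by $\delta$ has the form $\varphi(G)=\mathcal R(bG)$ for a unique $b\in S_{\rho-\delta}$.*

**Proof.** Let $\lambda([G/F^{k+1}])$ be the coefficient of $y^k$ in $\varphi(G)$. By $T$-linearity, this coefficient vanishes for $G\in\langle F_0^{k_0+1},\dots,F_n^{k_n+1}\rangle$, and it is compatible with the transition maps of (1.2). Hence $\lambda$ is a well-defined functional on $\mathcal H^n$, and it vanishes outside degree $\delta-\alpha$.

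By (1.1), there is a unique $b\in S_{\alpha-\beta-\delta}=S_{\rho-\delta}$ with $\lambda(c)=\mathrm{Tr}(bc)$ for all $c$. This identity says precisely that $\varphi(G)$ and $\mathcal R(bG)$ have the same coefficients for all $G$. $\diamond$

Let $\mathfrak m=\langle y_0,\dots,y_n\rangle$. Lemma 2.1 and Theorem 0.1 give

$$N(F)=\{G\in S:\ \varphi(G)\in\mathfrak m\ \text{ for all homogeneous $T$-linear }\varphi:S\to T\}. \tag{2.2}$$

**Proof of Theorem 0.2.** Choose homogeneous $a_1,\dots,a_\ell\in S$ lifting a basis of $A$. Choose homogeneous $b_1,\dots,b_\ell$ lifting the dual basis, with $\deg b_i=\rho-\deg a_i$. Let $L=\bigoplus T(-\deg a_i)\simeq A\otimes T$, and define

$$\iota:L\to S,\quad (t_i)\mapsto\sum t_ia_i,\qquad\qquad \pi:S\to L,\quad G\mapsto(\mathcal R(b_iG))_i .$$

The graded endomorphism $\pi\iota$ of $L$ is the identity modulo $\mathfrak m$, so it is an automorphism. Therefore $S=\iota(L)\oplus S'$, where $S'=\ker\pi$.

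If $G\in S'$, then $\mathrm{Res}_F(b_iG)=0$ for all $i$, and so $G\in N(F)$. A nonzero graded free summand of $S'$ would give a homogeneous map $S\to T$ taking the value $1$ on an element of $S'$. This would contradict (2.2).

Finally, suppose that $S=L_1\oplus S_1$ as graded modules, where $L_1$ is graded free and $S_1$ has no nonzero graded free summand. Every homogeneous map $S_1\to T$ has image in $\mathfrak m$, since otherwise it would be a split surjection. By (2.2), $N(F)=\mathfrak mL_1\oplus S_1$, so $L_1/\mathfrak mL_1\simeq A$. The multiplicity of $T(-\delta)$ is therefore well defined. It equals $\dim A_\delta$, which is the rank of the residue pairing. $\diamond$

## §3. A Criterion for Duality

Each $S_\Gamma$ is a $T$-submodule of $S$, and the decomposition of Theorem 0.2 is the direct sum of decompositions $S_\Gamma=\iota(L_\Gamma)\oplus S'_\Gamma$.

**Proof of Theorem 0.3.** We add a fourth condition:

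(iv) $N(F)_\delta=\langle F\rangle_\delta$ for all $\delta\in\Gamma$.

Condition (i) implies (iv) by Theorem 0.1, and (iii) implies (iv) by Proposition 1.4.

Assume (iv). Then $S'_\Gamma\subset N(F)\cap S_\Gamma=\mathfrak mS_\Gamma$. Since $S'_\Gamma$ is a direct summand, $S'_\Gamma=\mathfrak mS'_\Gamma$, and Nakayama's lemma gives $S'_\Gamma=0$. This proves (ii).

Assume (ii). For $j>0$, the group $\bigoplus_{\delta\in\Gamma}\mathcal H^j_\delta$ is computed by the Čech complex of the $T$-module $S_\Gamma$ with respect to $y_0,\dots,y_n$. It is thus the local cohomology module $H^{j+1}_{\mathfrak m}(S_\Gamma)$, which vanishes for $j<n$ because $S_\Gamma$ is free. This proves (iii).

Moreover, Lemma 2.1 identifies $S_{\rho-\Gamma}$ with $\mathrm{Hom}_T(S_\Gamma,T)$ through the pairing $\mathcal R(bG)$. This is then a perfect pairing of free $T$-modules of finite rank. Its reduction modulo $\mathfrak m$ is the residue pairing, which proves (i). $\diamond$

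To apply the criterion we use the fine grading. The cover of $U$ given by the monomial generators of $B(\Sigma)$ makes $\mathcal H^j$ a $\mathbf Z^{n+r}$-graded module, with $\mathcal H^j_\delta=\bigoplus_{\deg e=\delta}\mathcal H^j_e$. Whether a Laurent monomial $x^e$ lies in a given term of the Čech complex depends only on the set of its negative exponents. Consequently,

$$\mathcal H^j_e\ \text{ depends only on }\ \{i:e_i<0\}. \tag{3.1}$$

We also use the standard vanishing theorems [CLS, Theorems 9.2.3 and 9.2.7]. For an ample Cartier class $\gamma$, they give

$$\mathcal H^j_{m\gamma}=0\qquad\text{for all } m\in\mathbf Z,\ \ 0<j<n. \tag{3.2}$$

**Corollary 3.3.** *Assume that the $\alpha_i$ are $\mathbf Q$-ample.*

(i) *Only finitely many cosets satisfy the conditions of Theorem 0.3. If $\Lambda$ has rank at least two, then none does.*

(ii) *Suppose that $\Lambda$ has rank one, and that $\delta+\sum\theta_i\deg x_i$ lies in $\Lambda\otimes\mathbf Q\subset\mathrm{Cl}(X)\otimes\mathbf Q$ for some rational numbers $0\le\theta_i<1$. Then the coset $\delta+\Lambda$ satisfies these conditions.*

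**Proof.** Each $S_\Gamma$ is nonzero, since the twist of $\mathcal O_X(\delta)$ by a large, sufficiently divisible multiple of $\alpha_0$ has sections. If $S_\Gamma$ is free, then $A$ is nonzero in some degree belonging to $\Gamma$. This can happen for only finitely many $\Gamma$.

Multiplication by a nonzero element of $S_\Gamma$ embeds the domain $S_\Lambda$ in $S_\Gamma$. So if $S_\Gamma$ is finite over $T$, then $S_\Lambda$ has transcendence degree at most $n+1$. On the other hand, the fraction field of $S_\Lambda$ contains $\mathbf C(X)$, and two of the $F_i$ with linearly independent degrees are algebraically independent over $\mathbf C(X)$. This proves (i).

For (ii), let $\deg e\in\delta+\Lambda$. For sufficiently divisible $q>0$, the vector $q(e+\theta)$ is integral and its degree is an integer multiple of an ample Cartier class. Its negative entries occur in the same positions as those of $e$. By (3.1) and (3.2), condition (iii) of Theorem 0.3 holds. $\diamond$

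**Remark 3.4.** The modules in Corollary 3.3 (ii) correspond to the conic divisor classes, whose Cohen–Macaulay property is known from work of Stanley and of Bruns and Gubeladze [BG]. On any coset satisfying Theorem 0.3, the Koszul complex gives
$$\dim R_\delta=\sum_J(-1)^{|J|}\dim S_{\delta-\alpha_J}.$$

## §4. The Residue Isomorphism Theorem for $\mathbf Q$-Ample Classes

We need the following form of toric vanishing. The proof is the scaling argument used by Mustață [M] and Fujino [F].

**Lemma 4.1.** *Let $\gamma$ be a $\mathbf Q$-ample class, and let $\tau$ be the degree of a squarefree monomial, possibly $1$. Then $\mathcal H^j_{-\gamma}=0$ for $0<j<n$, and $\mathcal H^j_{\gamma-\tau}=0$ for $j>0$.*

**Proof.** If $\deg e=-\gamma$, then $\mathcal H^j_e\simeq\mathcal H^j_{qe}$ for all $q>0$ by (3.1). When $q\gamma$ is Cartier, this group vanishes for $0<j<n$ by (3.2).

Next write $\tau=\deg x^v$ with $v\in\{0,1\}^{n+r}$, and let $\deg e=\gamma-\tau$. The vector $e'=q(e+v)-v$ has its negative entries in the same positions as $e$, and its degree is $q\gamma-\tau$. When $q\gamma$ is Cartier,
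$$\mathcal O_X(q\gamma-\tau)=\mathcal O_X(-\tau)\otimes\mathcal O_X(q\gamma).$$
For large $q$ of this kind, Serre vanishing gives $\mathcal H^j_{e'}=0$ for $j>0$. Now apply (3.1). $\diamond$

**Proof of Theorem 0.4.** For nonempty $J$, the class $\alpha_J$ is $\mathbf Q$-ample. Lemma 4.1 and Proposition 1.4 give $N(F)_0=\langle F\rangle_0=0$. Thus $A_0=\mathbf C$, and Theorem 0.1 shows that $\mathrm{Res}_F:A_\rho\to\mathbf C$ is an isomorphism.

Let $\tau$ be the degree of a squarefree monomial, possibly $1$. Then $\beta-\tau$ is the degree of the complementary monomial. If $|J|\le n$, the complement $J'$ of $J$ is nonempty, and

$$\rho+\tau-\alpha_J=\alpha_{J'}-(\beta-\tau).$$

Lemma 4.1 and Proposition 1.4 now give $R_{\rho+\tau}=A_{\rho+\tau}$. For $\tau=0$, this proves (i). For $\tau\neq0$, the space $A_{\rho+\tau}$ is dual to $A_{-\tau}$, which is zero because $S_{-\tau}=0$. This proves (ii). $\diamond$

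## §5. Duality in a Single Degree

On a surface, the difference between $N(F)$ and $\langle F\rangle$ can be computed exactly in each degree.

**Proposition 5.1.** *If $n=2$, then $N(F)_\delta/\langle F\rangle_\delta$ is isomorphic to the homology in the middle of the complex*
$$\mathcal H^1_{\delta-\alpha}\longrightarrow\bigoplus_{i}\mathcal H^1_{\delta-\alpha+\alpha_i}\longrightarrow\bigoplus_{i<j}\mathcal H^1_{\delta-\alpha+\alpha_i+\alpha_j},$$
*whose maps are $c\mapsto(F_ic)$ and $(c_i)\mapsto(F_ic_j-F_jc_i)$.*

**Proof.** We use the notation of Proposition 1.4, in degree $\delta-\alpha$. The map $\partial_2$ identifies $R_\delta$ with the kernel of $H^1(Z^2)\to H^1(K^2)$. The kernel of $\partial_1$ is the subspace $H^1(K^1)/\mathrm{im}\,H^1(K^0)$ of $H^1(Z^2)$. The intersection of these two subspaces is $N(F)_\delta/\langle F\rangle_\delta$, and it is also the homology of $H^1(K^0)\to H^1(K^1)\to H^1(K^2)$. $\diamond$

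**Example 5.2.** Let $X=\mathbf P^1\times\mathbf P^1$, with coordinates $(s,t)$ and $(u,v)$, and let all three $F_i$ have bidegree $(2,2)$. Then $\rho=(4,4)$. For $\delta=(4,0)$, both $R_\delta$ and $R_{\rho-\delta}$ have dimension $5$.

The complex of Proposition 5.1 is

$$0\longrightarrow H^1(\mathcal O(0,-4))^3\longrightarrow H^1(\mathcal O(2,-2))^3 .$$

The space $H^1(\mathcal O(0,-4))$ is dual to the space of quadrics in $u,v$, and $H^1(\mathcal O(2,-2))$ is the space of quadrics in $s,t$. Multiplication by $F_i$ is given by its $3\times3$ matrix of coefficients $\Phi_i$.

Suppose that $\Phi_0$ is invertible, and put $\Psi_i=\Phi_0^{-1}\Phi_i$. A triple $(c_0,c_1,c_2)$ lies in the kernel exactly when $c_1=\Psi_1c_0$, $c_2=\Psi_2c_0$ and $[\Psi_1,\Psi_2]c_0=0$. The residue pairing $R_{(4,0)}\times R_{(0,4)}\to\mathbf C$ therefore has rank

$$2+\mathrm{rank}\,[\Psi_1,\Psi_2].$$

For general $F$ the commutator is invertible, as one sees by taking a diagonal matrix with distinct entries and a cyclic permutation matrix. The pairing is then perfect. On the other hand, the polynomials

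$$F_0=s^2u^2+t^2v^2+(s+t)^2(u+v)^2,\qquad F_1=s^2u^2,\qquad F_2=t^2v^2$$

have no common zero on $X$. Their matrices are diagonal in the bases $s^2,t^2,(s+t)^2$ and $u^2,v^2,(u+v)^2$, so the pairing has rank $2$.

For arbitrary $F$ satisfying $(*)$, duality in this degree holds exactly when the $9\times9$ matrix $(c_i)\mapsto(\Phi_ic_j-\Phi_jc_i)$ is invertible. Its determinant is Strassen's invariant of the tensor $(\Phi_0,\Phi_1,\Phi_2)$ [S]. Thus, in contrast with projective space, the Hilbert function of the Gorenstein algebra $A$ can vary with the coefficients, even when $X$ is smooth and the degrees are equal and ample.
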